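\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rt}{\mathit{root}}
\newcommand{\Cl}{\mathcal{C}}

\begin{document}

\title{A Short Proof of Optimal Gossip with Direct Addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the random phone call model with direct addressing, a node may call either a random node or a node whose ID it has learned. Haeupler and Malkhi [PODC 2014] showed that a $b$-bit rumor can be broadcast in this model in $O(\log\log n)$ rounds with $O(n)$ messages and $O(nb)$ bits, and that $F$ oblivious failures cut off only $o(F)$ further nodes. Their algorithm grows, measures, splits and merges clusters in several stages, so as to keep cluster sizes under control from both sides.

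\smallskip

We prove the same theorem with a simpler algorithm. Starting from single nodes, it repeats one step: every cluster moves to the smallest leader it sees along a fresh batch of random pairs, and clusters that remain too small are discarded. One union bound analyzes this step at every scale, and no upper bound on cluster sizes is needed. The batches shrink geometrically, which makes the number of messages linear. The same proof covers any number of failures.
\end{abstract}

\section{Introduction}

A gossip algorithm spreads a rumor among $n$ nodes while letting each node place one call per round. In the \emph{random phone call model} every call goes to a random node, and broadcasting takes $\Theta(\log n)$ rounds. Karp et al.~\cite{KSSV} showed that $O(n\log\log n)$ transmissions of the rumor suffice within this time.

\smallskip

With \emph{direct addressing}, a node may also call any node whose ID it has learned. Avin and Els\"asser~\cite{AE} used this to broadcast in $O(\sqrt{\log n})$ rounds. Haeupler and Malkhi~\cite{HM} then proved that $\Omega(\log\log n)$ rounds are necessary and, as their main theorem, matched this bound with optimal communication.

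\begin{theorem}[Theorem 2 of \cite{HM}]\label{thm:HM}
With direct addressing, a rumor of $b=\Omega(\log n)$ bits can be broadcast by a fault-tolerant randomized gossip algorithm that, with high probability, takes $O(\log\log n)$ rounds, $O(1)$ messages per node on average, and $O(nb)$ bits in total.
\end{theorem}

Their proof is the only one we know of. It first grows clusters of polylogarithmic size by PUSH gossip, and has them measure their growth rate in order to stop at $\Theta(n/\log n)$ clustered nodes. It then repeatedly resizes the clusters, activates a random subset, and lets those recruit the others, which roughly squares the cluster size. A separate step merges all clusters into one. A second growth-controlled PUSH stage and a PULL stage bring in the remaining nodes. Failures are treated by revisiting these stages.

\subsection{Our Results}

We give a short, self-contained proof of Theorem~\ref{thm:HM} in the following explicit form. As in \cite[Section 8]{HM}, fault tolerance means that all but $o(F)$ survivors end up in one cluster, inside which the rumor is shared.

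\begin{theorem}\label{thm:main}
There is an address-oblivious gossip algorithm with the following properties, for every $b=\Omega(\log n)$ and every set of $F$ failed nodes fixed in advance.
\begin{enumerate}
\item[(a)] It takes $O(\log\log n)$ rounds and, with high probability, $O(n)$ messages and $O(nb)$ bits.
\item[(b)] With high probability it builds, independently of the rumor, a set $S$ of live nodes that know a common leader and that includes all but at most $4F/\log\log n$ live nodes. If some node of $S$ initially holds the rumor, then every node of $S$ learns it.
\item[(c)] Fix $\varepsilon>0$. If $F\le n^{1-\varepsilon}$, and in particular if $F=0$, then with high probability $S$ contains every live node. If $F\le(1-\varepsilon)n$, then any given live node lies in $S$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

The simplification comes from bounding the \emph{total} number of nodes lost in a merge step, instead of following each cluster. If all clusters have at least $s$ nodes, there are at most $2^{n/s}$ unions of clusters, which is few enough for a union bound (Lemma~\ref{lem:merge}). This argument needs neither balanced nor large clusters, so it applies from the singletons all the way to the final merge. Both PUSH stages, the growth measurements, the resizing and the random activation disappear. In their place we draw all random pairs at the start, use half as many in each successive phase, and finally pass one ID back down the merge tree. We have not optimized constants. The lower bound and the bounded-degree results of \cite{HM} are separate theorems, which we do not revisit.

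\paragraph{Related Techniques}
From \cite{HM} we keep clusters with leaders, the squaring of their size, the discarding of small clusters, merging toward the smallest ID, and sharing the rumor through one leader. The quadratic shrinking in the final PULL stage is from \cite{KSSV}. Nodes that hold two leaders' addresses and relay between them appear as ``connectors'' in \cite{AE}. The closest relatives of our merge step are $O(\log\log n)$-round parallel connectivity algorithms for random graphs of at least logarithmic degree. {\L}\k{a}cki, Mirrokni and W{\l}odarczyk~\cite{LMW} merge vertices that see the same minimum label, and also use that few labels leave few vertices in small classes. Assadi, Sun and Weinstein~\cite{ASW} use a fresh random graph in each phase, and keep the contracted graph almost regular. Shrinking edge samples and undoing contractions are familiar tools in parallel connectivity, see for example Gazit~\cite{Gazit}, and union bounds over cuts are routine for random graphs. Our contribution is to combine these ideas so that no size control is needed.

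\paragraph{Organization}
Section~\ref{sec:model} fixes the model, and Section~\ref{sec:clusterings} analyzes one merge step. Section~\ref{sec:algorithm} gives the algorithm and proves it correct. Section~\ref{sec:messages} counts messages. Section~\ref{sec:faults} completes the proof of Theorem~\ref{thm:main}.

\section{The Model}\label{sec:model}

\paragraph{The Network}
We use the model of \cite{HM}. There are $n$ nodes with distinct $O(\log n)$-bit IDs, and we identify a node with its ID. At the start a node knows only $n$ and its own ID. Logarithms are to base $2$, $n$ is sufficiently large, and $R=\lceil\log\log n\rceil$.

\paragraph{Communication}
In each synchronous round a node may place one call, to a random node or to a known ID, and either PUSH a message or PULL one. It may receive any number of calls. We take random calls to be uniform over all $n$ nodes. (A node that can only draw other nodes calls itself with probability $1/n$.) An algorithm is \emph{address-oblivious} if what a node sends in a round does not depend on who its partners in that round are. In particular, all PULLs to a node in one round get the same answer.

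\paragraph{Broadcast and Failures}
One or more nodes initially hold a rumor of $b=\Omega(\log n)$ bits. Before the execution, an adversary who does not see the random choices fails $F$ nodes. These never call or answer. The other $m=n-F$ nodes are \emph{live} and do not know $F$. Until Section~\ref{sec:faults} we assume that
\begin{equation}\label{eq:m}
m\ge n/R .
\end{equation}

\paragraph{Complexity and Probability}
Every call counts as a message, even if it is unanswered, and so does every answer. \emph{With high probability} (w.h.p.) means with probability $1-n^{-\omega(1)}$. The only outside result we use is Hoeffding's inequality~\cite{Hoeffding}: a sum of $N$ independent $0/1$ variables differs from its mean by more than $a$ with probability at most $2e^{-2a^2/N}$. We always apply it with $N=O(n)$ and $a=n^{2/3}$.

\section{Clusterings}\label{sec:clusterings}

In this section we describe the merge step as an operation on sets, without reference to communication.

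\subsection{Definition of the Merge Step}

A \emph{clustering} $\Cl$ is a family of disjoint nonempty sets of live nodes, called \emph{clusters}. Each cluster is labeled by a live node, its \emph{leader}, and different clusters have different leaders. A leader need not belong to its cluster. For a node $v$ in a cluster, $\ell(v)$ denotes the leader of that cluster.

Let $E$ be a list of ordered pairs of live nodes. A leader $x$ \emph{sees} a leader $y$ if $x=y$, or if some $(u,v)\in E$ has $\ell(u)=x$ and $\ell(v)=y$. The \emph{parent} $p(x)$ is the smallest leader that $x$ sees. The clustering $\mathrm{Merge}(\Cl,E,s')$ is obtained as follows:
\begin{quote}
For each $z$, unite the clusters whose leaders have parent $z$, and make $z$ the leader of the union. Then discard every union with fewer than $s'$ nodes.
\end{quote}
The cluster that $z$ used to lead may go elsewhere, so chains of parents are never followed.

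\subsection{The Merge Lemma}

\begin{lemma}\label{lem:merge}
Fix a clustering in which every cluster has at least $s$ nodes, and let $E$ consist of $M$ independent uniform pairs of live nodes. Let $H$ be the set of the $j\ge1$ smallest leaders, or of all leaders if there are fewer than $j$. With probability at least $1-(2/e)^{m/s}$, the clusters whose leader has its parent outside $H$ together contain fewer than
\[
X=\frac{m^3}{Mjs^2}
\]
nodes.
\end{lemma}

\begin{proof}
If $H$ contains all leaders there is nothing to prove. Otherwise the clusters led by $H$ cover a set $A$ of at least $js$ nodes. A leader that sees a member of $H$ has its parent in $H$. So if the conclusion fails, there is a union $B$ of clusters with $|B|\ge X$ such that no pair of $E$ lies in $B\times A$. For a fixed $B$ this has probability
\[
\Bigl(1-\frac{|B||A|}{m^2}\Bigr)^{M}\le \exp\Bigl(-\frac{MXjs}{m^2}\Bigr)=e^{-m/s}.
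\]
There are at most $m/s$ clusters, and hence at most $2^{m/s}$ choices of $B$.
\end{proof}

\section{The $O(\log\log n)$ Round Algorithm}\label{sec:algorithm}

\subsection{Overview}

The algorithm starts from the clustering $\Cl_0$ in which every live node forms and leads its own cluster. In phases $t=1,\dots,T$ it computes
\[
\Cl_t=\mathrm{Merge}(\Cl_{t-1},E_t,s_t),
\]
where $E_t$ is a list of $\Theta(m/2^t)$ random pairs, which we call \emph{probes}. The leaders of $\Cl_t$ are the \emph{$t$-leaders}. We will show that $\Cl_T$ is a single cluster holding at least half of the live nodes. Its leader's ID is passed back along the parent pointers, and the remaining nodes obtain it by PULL gossip.

Nodes are not told about their current cluster, since that would cost $n$ messages per phase. A $t$-leader $x$ stores only the size $w_t(x)$ of its cluster, and the holder of a probe keeps the probe's two ends pointed at their current leaders until the probe is used. Algorithm~\ref{alg} gives the details. Its parameters are
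\[
T=R+1,\qquad d=2^{14},\qquad s_t=\min\bigl\{2^{\,2^t+3t-1},\;n^{3/4}\bigr\}.
\]
Since $2^R\ge\log n$ and $2^T\le4\log n$, the thresholds satisfy, for $1\le t\le T$,
\begin{equation}\label{eq:s}
s_0=1,\qquad s_R=s_T=n^{3/4},\qquad 2^t\le s_t\le 2^{7-3t}s_{t-1}^2 .
\end{equation}
(The last inequality is an equality as long as the cap $n^{3/4}$ is not reached.)

\begin{algorithm}[htb]
\caption{Gossip by repeated merging}\label{alg}
\begin{algorithmic}[1]
\Statex \textsc{Sample} (every node $v$)
\State become a $0$-leader with $w_0(v)=1$, and draw $\tau\ge1$ with $\Pr[\tau=t]=2^{-t}$
\State PULL the IDs of random nodes until $2d$ have answered, for at most $4dR$ rounds
\State if $2d$ answered and $\tau\le T$, pair up the answers in order as $d$ probes \emph{due} in phase $\tau$
\Statex
\Statex \textsc{Merge}
\For{$t=1,\dots,T$}
  \State each probe $(x,y)$ due now: its holder PUSHes $y$ to $x$\label{line:see}
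  \State each $(t-1)$-leader $x$: let $p_t(x)$ be the minimum of $x$ and the IDs just received
  \State each $(t-1)$-leader $x$: PUSH $w_{t-1}(x)$ to $p_t(x)$\label{line:weight}
  \State each node $z$: let $w_t(z)$ be the sum just received; become a $t$-leader if $w_t(z)\ge s_t$\label{line:leader}
  \State each probe $(x,y)$ due later: replace it by $(p_t(x),p_t(y))$ \Comment{two PULLs}\label{line:move}
  \State each probe due later: delete it unless both ends are $t$-leaders \Comment{two PULLs}\label{line:delete}
\EndFor
\Statex
\Statex \textsc{Unwind}
\State each $T$-leader sets $\rt$ to its own ID
\For{$t=T,\dots,1$}
  \State each $(t-1)$-leader $x$ that has no $\rt$ yet: PULL $\rt$ from $p_t(x)$\label{line:unwind}
\EndFor
\Statex
\Statex \textsc{Pull}
\State for $3R$ rounds, each node that has no $\rt$ yet PULLs $\rt$ from a random node
\Statex
\Statex \textsc{Share} (every node that has a $\rt$)
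\State PUSH the rumor to $\rt$ if it is held; in the next round, PULL the rumor from $\rt$
\end{algorithmic}
\end{algorithm}

A node holds at most $d$ probes and serves them one at a time, so a phase takes $5d+1$ rounds. The whole algorithm therefore runs on a fixed schedule of $O(\log\log n)$ rounds. It is address-oblivious, because every PUSH and every answer is a stored value selected by the schedule.

\subsection{Correctness Proof}

Let $E_t$ be the list of probes due in phase $t$, as they were drawn in \textsc{Sample}. We first check that the algorithm computes the clusterings $\Cl_t$. The invariant after phase $t$ is that the $t$-leaders and the values $w_t$ are the leaders and cluster sizes of $\Cl_t$, and that a pending probe drawn as $(u,v)$ now reads $(\ell(u),\ell(v))$, or has been deleted if $u$ or $v$ lies in no cluster. This holds for $t=0$. In each phase, Line~\ref{line:see} tells every leader whom it sees, Lines~\ref{line:weight}--\ref{line:leader} unite and discard clusters, and Lines~\ref{line:move}--\ref{line:delete} update the probes. So the invariant is preserved.

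\begin{lemma}\label{lem:sample}
W.h.p., $dm/2^{t+2}\le|E_t|\le dm/2^{t-1}$ for all $1\le t\le T$. Conditioned on the sizes $|E_t|$, all probes are independent uniform pairs of live nodes.
\end{lemma}

\begin{proof}
By \eqref{eq:m}, collecting $2d$ answers takes $2dn/m\le2dR$ calls in expectation. By Markov's inequality, a live node therefore succeeds with probability at least $1/2$. Hence $|E_t|/d$ is a sum of $m$ independent indicators with mean between $m/2^{t+1}$ and $m/2^t$. Hoeffding's inequality gives the bounds, since $m/2^{T+2}\ge n^{2/3}$. The sizes depend only on the values $\tau$ and on which calls were answered. Given these, the answers are independent uniform live nodes.
\end{proof}

\begin{lemma}\label{lem:giant}
W.h.p., $\Cl_T$ consists of a single cluster, and this cluster has at least $m/2$ nodes.
\end{lemma}

\begin{proof}
Condition on sizes $|E_t|$ that satisfy Lemma~\ref{lem:sample}. The clustering $\Cl_{t-1}$ depends only on $E_1,\dots,E_{t-1}$, so Lemma~\ref{lem:merge} applies to phase $t$ with $s=s_{t-1}$ and $M\ge dm/2^{t+2}$. Its conclusion holds w.h.p., because $m/s\ge n^{1/4}/R$.

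For $t\le R$ take $j=\lceil m/(2^{t+3}s_t)\rceil$. The number being rounded exceeds $1$, so $js_t\le m/2^{t+2}$. A node can lose its cluster in phase $t$ in two ways. Either its new leader is in $H$ and the union is smaller than $s_t$, which affects at most $js_t\le m/2^{t+2}$ nodes. Or its new leader is outside $H$, which by \eqref{eq:s} affects at most
\[
X\le m\cdot\frac{2^{t+2}}{d}\cdot\frac{2^{t+3}s_t}{s_{t-1}^2}\le m\cdot\frac{2^{12-t}}{d}=\frac{m}{2^{t+2}}
\]
nodes. The first $R$ phases thus lose at most $\sum_{t\ge1}m/2^{t+1}=m/2$ nodes.

For $t=T$ take $j=1$. Now $s=n^{3/4}$, so $X\le2^{T+2}\sqrt n<s$. Since every cluster has at least $s$ nodes, every leader has the smallest leader as its parent. The resulting union has at least $m/2\ge s_T$ nodes and is kept.
\end{proof}

From now on $\rt$ denotes the unique $T$-leader. By downward induction on $t$, after step $t$ of \textsc{Unwind} every $(t-1)$-leader whose cluster is contained in the final cluster knows $\rt$. The case $t=1$ shows that, after \textsc{Unwind}, the set $I$ of live nodes that know $\rt$ has size $|I|\ge m/2$.

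\begin{lemma}\label{lem:pull}
Suppose that $|I|\ge m/2$. W.h.p., at most $4F/R$ live nodes do not know $\rt$ after \textsc{Pull}. If $F\le n^{1-\varepsilon}$ for a fixed $\varepsilon>0$, then w.h.p.\ there are none.
\end{lemma}

\begin{proof}
Let $f=F/n$ and $\delta=n^{-1/3}$, and let $xn$ be the current number of live nodes that do not know $\rt$. This number never increases. In one round, each of these nodes fails to learn $\rt$ independently with probability $x+f$. By Hoeffding's inequality, w.h.p.\ every round takes $x$ to a value
\[
x'\le x(x+f)+\delta .
\]

We have $x+f\le1-y$ throughout, where $y=m/(2n)$, and initially $x\le y$. So after the first $R$ rounds, $x\le ye^{-yR}+R\delta\le 1/(eR)+R\delta\le1/R$.

From then on $x'\le x^2+\eta\le\max\{2x^2,2\eta\}$, where $\eta=f/R+\delta$. Until $x\le2\eta$, each round therefore replaces $2x\le1/2$ by at most its square. As $2^{-2^R}\le1/n$, after $R$ more rounds we have
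\[
x\le2\eta=2f/R+2\delta .
\]

If $F\le n^{1-\varepsilon}$, then now $x+f\le n^{-\Omega(1)}$. A given node fails in all of the last $R$ rounds with probability $n^{-\Omega(R)}$, so w.h.p.\ no node does. With $\varepsilon=1/4$ this also proves the first claim for $F\le n^{3/4}$. For $F>n^{3/4}$ we have $\delta\le f/R$, and hence $x\le4f/R$.
\end{proof}

\section{Linear Message Complexity}\label{sec:messages}

The algorithm needs no modification to be message-optimal.

\begin{lemma}\label{lem:messages}
W.h.p., Algorithm~\ref{alg} sends $O(n)$ messages and $O(nb)$ bits.
\end{lemma}

\begin{proof}
It suffices to count calls, since each has at most one answer.

\emph{Direct calls.} A probe due in phase $t$ causes at most $4t$ calls, and $\sum_t4t|E_t|=O(m)$ by Lemma~\ref{lem:sample}. For $0\le t<T$ there are at most $m/s_t\le m/2^t$ $t$-leaders. Each places one call in Line~\ref{line:weight} and at most one in Line~\ref{line:unwind}, for a total of $O(m)$. \textsc{Share} uses at most $2m$ calls.

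\emph{Random calls.} Order the calls of \textsc{Sample} by round and then by caller, and read their targets off an infinite sequence of independent uniform nodes. Among the first $4dn$ terms we expect $4dm$ live nodes, so w.h.p.\ there are more than $2dm$. But at most $2dm$ calls of \textsc{Sample} are answered, so it places fewer than $4dn$ calls. Likewise, at most $m$ calls of \textsc{Pull} reach $I$, because a node stops after one such call. The first $4n$ terms of the corresponding sequence contain $4|I|\ge2m$ members of $I$ in expectation, and w.h.p.\ more than $m$. So \textsc{Pull} places fewer than $4n$ calls.

Each message carries at most one ID, one count, one flag, or the rumor, and so has $O(\log n+b)=O(b)$ bits.
\end{proof}

\section{Fault Tolerance}\label{sec:faults}

All lemmas above already allow failures, subject to \eqref{eq:m}. It remains to collect them and to remove that assumption.

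\begin{proof}[Proof of Theorem~\ref{thm:main}]
The round bound holds in every execution. Suppose first that $m\ge n/R$, which includes both cases of (c). Lemma~\ref{lem:messages} gives (a). Let $S$ be the set of live nodes that know $\rt$ after \textsc{Pull}. The rumor plays no part in building $S$, and \textsc{Share} delivers it from any node of $S$ to all of $S$. Lemmas~\ref{lem:giant} and~\ref{lem:pull} therefore give (b) and the first part of (c). For the second part, a given live node is outside $S$ only if it is outside $I$ and its $3R$ random calls all miss $I$. When $|I|\ge m/2\ge\varepsilon n/2$, this has probability at most $(1-\varepsilon/2)^{3R}=o(1)$.

Suppose now that $m<n/R$. The live nodes place $O(mR)=O(n)$ calls in any execution, which gives (a). Moreover $m\le2F/R$, so (b) holds with $S=\emptyset$.
\end{proof}

Both in (b) and in \cite[Section 8]{HM}, the rumor is required to start inside the final cluster. No algorithm can drop this condition and still succeed with high probability. If $F=n/2$, a source that has had no contact with another live node remains isolated for one more round with constant probability. It thus stays isolated for $O(\log\log n)$ rounds with probability at least $1/\log^{O(1)}n$.

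\end{document}
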